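\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{notes}{Notes}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\d{{\rm d}}
\def\ddc{{\rm dd}^c}
\def\w{\wedge}
\def\Re{\mathop{\rm Re}\nolimits}
\DeclareMathOperator\GG{G}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\ob{ob}
\DeclareMathOperator\Res{Res}

\begin{document}

\title{Prescribing Coassociative Conical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Given any finite list of cones over smooth complex plane curves, we show that every twisted connected sum $\GG_2$ manifold with a long enough neck contains a compact, connected, embedded coassociative 4-fold whose singularities are modelled on exactly these cones. The number of cones and their degrees are arbitrary, and no stability condition is imposed. The 4-folds are perturbations of ample divisors in the cross-section of the neck. Unstable cones obstruct the perturbation, and we cancel the obstruction by joining a second divisor to the first along a very thin neck.
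\end{abstract}

\section{Introduction}

Coassociative 4-folds are the calibrated submanifolds of dimension four in $\GG_2$ geometry \cite{HL}, and their simplest singularities are modelled on cones with smooth links. Lotay \cite{Lotay} introduced a stability index for such cones and used it to give the first conically singular examples in compact manifolds with holonomy $\GG_2$. His main theorem \cite[Theorem 1.3]{Lotay} states that each pair of deformation families of Fano 3-folds leads to a one-parameter family of twisted connected sums containing coassociative $K3$ surfaces with conical singularities. These singularities are ordinary double points.

It is natural to ask which other cones occur, and in which combinations. We answer this for complex cones: all of them occur, in every combination, in every twisted connected sum whose neck is long enough.

\subsection{Motivation}

The deformation theory of coassociative conical singularities was developed in \cite{Lotaycs}, following Joyce's work on special Lagrangians \cite{Joyce}. Their desingularization is studied in \cite{Lotaydesing}, and the Cayley deformation theory in \cite{Moore}. Englebert \cite{Englebert} has carried out Kovalev's programme \cite{Kovalevfib} of fibering certain twisted connected sums by coassociative 4-folds. As far as we know, however, ordinary double points are still the only conical singularities in the literature when the ambient manifold is compact with holonomy $\GG_2$.

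There are two difficulties in going further. First, the known examples come from fibres of $K3$ fibrations, and these can carry only a few mild singularities. Second, they are obtained by perturbing the $\GG_2$ structure, and this step relies on the stability of the cones. A hypothesis of the same kind appears in the persistence theorem of Carlotto, Li and Wang \cite{CLW} for singular minimal submanifolds. By \cite[Theorem 6.5]{Lotay}, each Laplace eigenvalue in $(0,3]$ of a plane curve contributes to the stability index of its cone, and a curve can have any number of these.

To deal with the first difficulty, we observe that the cross-section $T^2\times K3$ of the neck is always a \emph{projective} Calabi--Yau 3-fold. It therefore contains surfaces with any prescribed complex conical singularities. To deal with the second, we construct a family of such surfaces on which the obstruction map has non-zero degree. The idea of removing obstructions by grafting in extra pieces goes back to Taubes \cite{Taubes}, and balancing the flux through thin necks is familiar from minimal surface theory, as in \cite{Traizet}.

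\subsection{Summary}

In this paper a \emph{complex cone} is the cone in $\C^3\subseteq\R^7$ over a smooth curve of degree $d\geq2$ in $\C\P^2$. Its density at the vertex is $d$.

Let $(Y,\omega,\Omega)$ be a connected projective Calabi--Yau 3-fold, and give $\R\times Y$ the $\GG_2$ structure $\varphi_Y=\d t\w\omega+\Re\Omega$. We call an exact 3-form $\d\beta$ on $Y$ \emph{essential} if $\ddc\beta^{1,1}$ is not of the form $\ddc u\w\omega$ for a smooth function $u$.

In \S\ref{s2} we associate to $\beta$ and to a singular surface in $Y$ a \emph{height function} and an \emph{obstruction vector}. In \S\ref{s3} we show that this vector is the linearization of the only obstruction to deforming the surface as a coassociative 4-fold. In \S\ref{s4}, which is the heart of the paper, we make the obstruction vanish and obtain the following.

\begin{thm}\label{localthm}
Let $\xi$ be a smooth exact 3-form on $[-1,1]\times Y$ whose restriction to $\{0\}\times Y$ is essential, and let $C_1,\ldots,C_s$ be complex cones. There exists $\sigma>0$ with the following property. If $0<\epsilon<\sigma$ and $\psi$ is a smooth exact 3-form with $\|\psi-\epsilon\xi\|_{C^6}<\sigma\epsilon$, then $((-1,1)\times Y,\varphi_Y+\psi)$ contains a compact, connected, embedded coassociative 4-fold with exactly $s$ singular points, which are conical with cones $C_1,\ldots,C_s$.
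\end{thm}

In \S\ref{s5} we prove that the neck of any twisted connected sum contains regions of this kind. This gives our main result.

\begin{thm}\label{mainthm}
Let $(M_T,\tilde\varphi_T)$ be the one-parameter family of compact manifolds with holonomy $\GG_2$ given by any twisted connected sum, where $T$ is the neck length parameter. Let $C_1,\ldots,C_s$ be any complex cones, with repetitions allowed. For all sufficiently large $T$, the manifold $(M_T,\tilde\varphi_T)$ contains a compact, connected, embedded coassociative 4-fold with exactly $s$ singular points, which are conical with cones $C_1,\ldots,C_s$.

In particular, each pair of maximal deformation families of Fano 3-folds gives a one-parameter family with this property.
\end{thm}

\begin{remarks}
The cones are prescribed up to the action of $\GG_2$, and not merely up to deformation. No genericity is required of the building blocks or their K\"ahler classes. Our 4-folds are homeomorphic to ample divisors in $T^2\times K3$, so unlike those of \cite{Lotay} they are not $K3$ surfaces.

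Two questions are not settled here. Our lower bound for $T$ depends on the cones, and we do not know whether a single $T$ serves for all of them. We also do not treat non-complex cones, such as the Lawson--Osserman cone.
\end{remarks}

\begin{notes}
We put $\d^c=\frac{i}{2\pi}(\bar\partial-\partial)$, so that $\ddc\log|F|$ is the current of integration over $\{F=0\}$ for holomorphic $F$. We use $\Delta=\operatorname{div}\operatorname{grad}$, so on a K\"ahler surface $\ddc u\w\omega$ is a fixed positive multiple of $\Delta u\,\vol$. The symbol $\lesssim$ denotes inequality up to a uniform constant.
\end{notes}

\section{Complex surfaces with conical singularities}\label{s2}

\subsection{Coassociative 4-folds and complex cones}

We begin by recalling \cite[Definition 3.2]{Lotay}.

\begin{dfn}
Let $\varphi_0$ be the product $\GG_2$ structure on $\R^7=\R\oplus\C^3$, and let $\varphi$ be a closed $\GG_2$ structure on a 7-manifold. A 4-dimensional submanifold is \emph{coassociative} if $\varphi$ vanishes on it; it is oriented by $*_\varphi\varphi$. It has a \emph{conical singularity} at $z$, with cone $C$ and rate $\mu\in(1,2)$, if there are coordinates centred at $z$, with $\varphi|_z=\varphi_0$, in which it is the graph over $C\setminus\{0\}$ of a normal vector field $v$ satisfying $|\nabla^jv|=O(r^{\mu-j})$ for all $j$. Here $r$ is the distance to the origin.
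\end{dfn}

A complex surface $N\subseteq\{0\}\times Y$ is coassociative for $\varphi_Y$. Its self-dual 2-forms are the forms $f\omega+\Re\varsigma$ with $\varsigma$ of type $(2,0)$. If $W$ is a vector field along $N$, then $(W\lrcorner\varphi_Y)|_N$ is self-dual with $f=\d t(W)$. This identifies the normal bundle with $\Lambda^2_+T^*N$, and the linearized coassociative equation is then $\d\alpha=0$ \cite{McLean}.

\begin{dfn}
Let $C=\{P=0\}$ be the complex cone over $\Sigma\subseteq\C\P^2$. Give $\Sigma$ the metric for which the Hopf projection from the link of $C$ is a Riemannian submersion. Let $\phi_1,\ldots,\phi_{m(C)}$ be an orthonormal basis of eigenfunctions for the eigenvalues of $-\Delta_\Sigma$ in $(0,3]$. Write these eigenvalues as $\lambda_j(\lambda_j+2)$ with $\lambda_j\in(0,1]$. Extend $\phi_j$ smoothly to $\C\P^2$ and put $u_j=r^{\lambda_j}\phi_j$ on $\C^3\setminus\{0\}$. The restriction of $u_j$ to $C$ is harmonic.
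\end{dfn}

\begin{lem}\label{harmlem}
A homogeneous harmonic function on $C$ of degree $\lambda\in(-2,1]$ is a linear combination of a constant, a real linear function and the $u_j$.
\end{lem}

\begin{proof}
Its restriction to the link has eigenvalue $\lambda(\lambda+2)$, so $\lambda\geq0$ unless it is zero. Decompose it under the Hopf action. The invariant part is constant or a combination of the $u_j$. A part of weight $n\geq1$ is a section of $\mathcal O_\Sigma(n)$. By the Bochner--Kodaira formula, the positive Laplacian of the link acts on such sections as $2\bar\partial^*\bar\partial+n(n+2)$. If this part is non-zero, then $n=\lambda=1$ and the section is holomorphic, hence linear. Negative weights follow by conjugation.
\end{proof}

\begin{remark}
If $\Sigma$ is close to a general union of $d$ lines, logarithmic cut-off functions on the lines give $m(C)\geq d-1$. This applies even when $d=2$, so the stability asserted in \cite[Corollary 6.11]{Lotay} does not hold for conics near a pair of lines. We do not use that corollary.
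\end{remark}

\subsection{Analysis on complex surfaces}

Fix an ample line bundle $L$ on $Y$, with Chern form $\eta$. After passing to a power, we may assume that every complex 2-plane in $TY$ is tangent to a smooth member of $|L|$. Near any marked point of $Y$ we fix a holomorphic trivialization of $L$, and holomorphic coordinates $x$ in which $\omega$ and $\Omega$ are standard at the origin. We write $r=|x|$ and $B_\rho=\{r<\rho\}$.

\begin{dfn}
A divisor $N=\{F=0\}\in|L^k|$ is an \emph{ordinary surface} if $F$ vanishes transversely except at finitely many points $z_i$, and the leading Taylor term of $F$ at each $z_i$ defines a complex cone $C_i$. We write $\hat N=N\setminus\{z_1,\ldots,z_s\}$ and $m=\sum_im(C_i)$, and list the functions $u_j$ for all the cones together as $u_1,\ldots,u_m$.
\end{dfn}

An ordinary surface is connected and normal, so $\hat N$ is connected. Near $z_i$ it is the graph over $C_i$ of a normal field of order $r^2$. We shall let ordinary surfaces degenerate, so we need estimates which do not depend on their curvature.

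\begin{lem}\label{toollem}
Let $N\in|L^k|$ be an ordinary surface, and consider small concentric coordinate balls about any point of $Y$. The following hold, with constants depending only on $Y$, $L$ and $k$.
\begin{itemize}
\item[\rm(a)] We have $\vol(N\cap B_\rho)\lesssim\rho^4$, and bounded functions $u$ satisfy
$$\sup_{N\cap B_{\rho/2}}|u|\lesssim\rho^{-4}\int_{N\cap B_{3\rho/4}}|u|+\rho^2\sup_{N\cap B_{3\rho/4}}|\Delta u|.$$
\item[\rm(b)] If $g\in L^1(N\cap B_\rho)$ is bounded near the singular points, then $\Delta u=g$ has a solution on $N\cap B_{3\rho/4}$, bounded near the singular points, with $\|u\|_{L^1}\lesssim\rho^2\|g\|_{L^1}$.
\item[\rm(c)] A bounded function satisfying $\Delta u=g\in L^1$ away from a complex curve satisfies the same equation weakly across the curve. A bounded harmonic function on a connected finite cover of the complement of a curve in $\hat N$ is constant.
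\end{itemize}
\end{lem}

\begin{proof}
Curves and singular points have zero capacity, as one sees using logarithmic cut-offs. This gives (c) by integration by parts, and allows us to ignore the singular points in (a) and (b). Since $N$ is minimal, (a) follows from the monotonicity formula and the mean value inequality of Michael and Simon \cite{MS}. For (b), solve the Dirichlet problem on a domain with smooth boundary between the two balls. As $r^2$ is strictly plurisubharmonic, $\Delta r^2$ has a uniform positive lower bound. By the maximum principle the Green operator has norm $\lesssim\rho^2$ on $L^\infty$, and by symmetry the same holds on $L^1$.
\end{proof}

Given the cones, fix $\mu\in(1,2)$ with $\mu<1+\lambda_j$ for all $j$. We take $\mu$ so close to $1$ that $(1,\mu]$ contains no critical rate, on any $C_i$, for $\Delta$ or for the elliptic operator $\d+\d^*:\Lambda^2_+\oplus\Lambda^4\to\Lambda^3$.

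Suppose that $u$ and $\Delta u$ are bounded on $N$ near $z_i$. The metric differs from the cone metric by $O(r)$, so the weighted elliptic theory of \cite{LM} and Lemma \ref{harmlem} give a unique expansion
\begin{equation}\label{expansion}
u=u(z_i)+(\text{linear function})+\sum_j\ob_j(u)\,u_j+O(r^\mu),
\end{equation}
where $j$ runs over the indices belonging to $C_i$. The coefficients and the remainder are controlled by $\sup|u|+\sup|\Delta u|$. On a fixed ball, this control is uniform for surfaces $\{P_i+P'=0\}$ with $P'$ small and of higher order than $P_i$, and for K\"ahler metrics which are near the flat one and standard at $0$. The $\ob_j$ are therefore continuous when such surfaces, metrics and functions converge with $u$ and $\Delta u$ uniformly bounded. Note that $\ob_j$ vanishes on restrictions of smooth ambient functions.

\subsection{The height function}

Until the end of \S\ref{s4} we fix a smooth exact 3-form $\xi$ on $[-1,1]\times Y$. We write $\xi|_{\{0\}\times Y}=\d\beta$ and $\Psi=-\ddc\beta^{1,1}$. The $(1,1)$ part of a closed 2-form is $\ddc$-closed, so $\Psi$ depends only on $\xi$.

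\begin{dfn}
The \emph{height function} of an ordinary surface $N$ is the unique bounded function $f_N$ on $\hat N$ with
\begin{equation}\label{heighteq}
\ddc f_N\w\omega=\Psi|_N,\qquad\int_N(f_N\omega+\beta)\w\eta=0.
\end{equation}
It exists because $\int_N\Psi=0$, and it is continuous on $N$ by \eqref{expansion}. The \emph{obstruction vector} of $N$ is $\ob(N)=(\ob_j(f_N))_j\in\R^m$.
\end{dfn}

We shall see that, up to a constant, $f_N$ is the first order displacement of $N$ in the $t$ direction. Observe that $|\Delta f_N|$ has a bound independent of $N$. The normalization in \eqref{heighteq} is chosen for the following reason.

\begin{lem}\label{reciplem}
If $N$ and $N'$ are distinct ordinary surfaces, with intersection cycle $N\cdot N'$, then $\int_{N\cdot N'}(f_N-f_{N'})\,\omega=0$.
\end{lem}

\begin{proof}
Let $N'\in|L^{k'}|$. The form $f_N\omega+\beta^{1,1}$ is $\ddc$-closed on $\hat N$, so the Poincar\'e--Lelong formula gives
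$$\int_{N\cdot N'}(f_N\omega+\beta)=k'\int_N(f_N\omega+\beta)\w\eta=0.$$
The singular points do not contribute, because cutting off at radius $\rho$ produces an error $O(\rho^2|\log\rho|)$. Now exchange $N$ and $N'$ and subtract.
\end{proof}

\begin{dfn}
Let $D$ be a closed ball about $0$ in $\R^m$. An \emph{admissible family} is a smooth family $\{N_p\}_{p\in D}$ of ordinary surfaces in some $|L^k|$, all with the same singular points $z_i$ and cones $C_i$, such that sections of $L^k$ can have any simultaneously prescribed $d_i$-jets at the $z_i$. Here $d_i$ is the degree of $C_i$. The family is \emph{balanced} if $p\mapsto\ob(N_p)$ maps $\partial D$ to $\R^m\setminus\{0\}$ with non-zero degree. When $m=0$ this condition is empty.
\end{dfn}

\section{Deformation theory}\label{s3}

In this section we show that a balanced family is all we need. The framework is that of \cite{Lotaycs}. The new point is that, for an admissible family, holomorphic 2-forms remove every obstruction except those coming from the $u_j$.

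\subsection{The linear problem}

Let $N=\{F=0\}$ belong to an admissible family, and extend $r$ to a positive function on $\hat N$. Fix $\gamma\in(0,1)$, and let $C^{l,\gamma}_\nu$ be the weighted H\"older space of forms of order $r^\nu$. Let $\mathcal Z\subseteq C^{1,\gamma}_{\mu-1}(\Lambda^3T^*\hat N)$ be the closed subspace of forms $\zeta$ such that $\int\zeta\w a=0$ for every smooth closed 1-form $a$ with $|a|=O(r^{-1})$. It contains each element of $C^{1,\gamma}_{\mu-1}$ which has a bounded primitive.

Let $\mathfrak w=(\R\oplus\mathfrak g_2)^s$. Using cut-off functions $\chi$ equal to $1$ near the $z_i$, we regard $W=(\tau_i,X_i)_i\in\mathfrak w$ as a vector field which equals $\tau_i\partial_t+X_i$ in the coordinates $(t,x)$ near $z_i$. Since $\mathcal L_W\varphi_Y$ vanishes at $z_i$, we have $\d(W\lrcorner\varphi_Y)|_N\in\mathcal Z$. As $\GG_2$ is transitive on the 6-sphere, $\d t(W)|_{t=0}$ can be any real affine function of $x$ near $z_i$.

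We also define self-dual forms on $\hat N$ by
$$\alpha_j=\chi\Big(u_j\,\omega+2\Re\Big(\frac{i}{2+\lambda_j}\,\partial r^2\w\partial u_j\Big)\Big).$$
On the flat cone, contracting $\partial\bar\partial u_j\w\partial\bar\partial r^2=0$ with the antiholomorphic Euler field gives $\partial r^2\w\partial\bar\partial u_j=-\frac{\lambda_j}{2}\partial u_j\w\partial\bar\partial r^2$. Hence $\bar\partial(\partial r^2\w\partial u_j)=i(2+\lambda_j)\,\omega\w\partial u_j$, and the form multiplying $\chi$ is closed on the cone. It follows that $\d\alpha_j=O(r^{\lambda_j})$ on $N$, and so $\d\alpha_j\in\mathcal Z$.

\begin{prop}\label{linprop}
The map $\mathcal D:C^{2,\gamma}_\mu(\Lambda^2_+T^*\hat N)\oplus\mathfrak w\oplus\R^m\to\mathcal Z$ given by
$$\mathcal D(\alpha,W,c)=\d\Big(\alpha+(W\lrcorner\varphi_Y)|_N+\sum_jc_j\alpha_j\Big)$$
is surjective.
\end{prop}

\begin{proof}
Any $\zeta\in\mathcal Z$ is closed, and radial integration gives a primitive of order $r^\mu$ near each $z_i$. After subtracting the derivative of a cut-off of this primitive, we have a compactly supported closed form which pairs trivially with $H^1(\hat N)$. By Poincar\'e duality, $\zeta=\d\beta'$ with $\beta'\in L^2$.

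Compactly supported 1-forms $a$ satisfy $\|\d a\|_{L^2}^2=2\|\d^+a\|_{L^2}^2$, so the functional $\d^+a\mapsto\int\beta'\w\d a$ is well defined and bounded. The Riesz theorem gives a self-dual $\alpha\in L^2$ with $\d\alpha=\zeta$. By elliptic estimates, $\alpha\in C^{2,\gamma}_{-2}$.

We now improve the rate using \cite{LM}. If $\alpha$ is self-dual and $\d\alpha\in\mathcal Z$, its rate can be increased until we reach $\mu$ or a critical rate $\lambda\leq1$. In the second case $\alpha$ has a leading term at each $z_i$, which is a closed self-dual form $f\omega+\Re\varsigma$ on $C_i$, homogeneous of order $r^\lambda$. There are no logarithmic terms, because the operator on the link is self-adjoint. Since $\alpha\in L^2$, we may assume $\lambda>-2$.

Closedness implies $\ddc f\w\omega=0$. By Lemma \ref{harmlem}, we can arrange that $f=0$ by subtracting from $\alpha$ a form $(W\lrcorner\varphi_Y)|_N+\sum c_j\alpha_j$. Then $\varsigma$ is holomorphic. As $C_i$ is normal, $\varsigma=\Res(g_i\,\d x_1\w\d x_2\w\d x_3/P_i)$, where $g_i$ is zero or a homogeneous polynomial of degree $\lambda+d_i-1\leq d_i$. By admissibility there is a section $G$ of $L^k$ such that the closed self-dual form $\Re\Res(G\Omega/F)$ has these leading terms at all the $z_i$. Subtracting it takes us past the rate $\lambda$.

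After finitely many steps $\alpha$ lies in $C^{2,\gamma}_\mu$, and $\d\alpha$ has changed only by an element of $\mathcal D(0\oplus\mathfrak w\oplus\R^m)$.
\end{proof}

\subsection{The nonlinear problem}

\begin{prop}\label{nonlinprop}
If there is a balanced family with cones $C_1,\ldots,C_s$, then the conclusion of Theorem \ref{localthm} holds.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the Banach space of exact $C^6$ 3-forms on $[-1,1]\times Y$. For small $\psi\in\mathcal B$ and $W=(\tau_i,X_i)_i\in\mathfrak w$, choose $A_i\in\GL(7,\R)$ with $A_i^*(\varphi_0+\psi|_{(\tau_i,z_i)})=\varphi_0$. We take $A_i$ to be a smooth function of $\psi|_{(\tau_i,z_i)}$, equal to the identity at zero. Cutting off the affine maps $y\mapsto A_ie^{X_i}y+\tau_i\partial_t$ gives a diffeomorphism $\Theta_{\psi,W}$, supported near the $z_i$. The form $\Theta_{\psi,W}^*(\varphi_Y+\psi)-\varphi_Y$ is exact and vanishes at each $z_i$.

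For small $\alpha\in C^{2,\gamma}_\mu(\Lambda^2_+T^*\hat N_p)$, let $\iota_\alpha$ be the embedding of $\hat N_p$ obtained by exponentiating the corresponding normal field. Put
$$\mathcal F_p(\psi;\alpha,W,c)=\iota_\alpha^*\Theta_{\psi,W}^*(\varphi_Y+\psi)+\sum_jc_j\,\d\alpha_j.$$
This form has order $r^{\mu-1}$. It has a bounded primitive by the homotopy formula, so it lies in $\mathcal Z$. Since $\mu>1$, the quantities $r^{-1}\alpha$ and $\nabla\alpha$ are uniformly small, and $\mathcal F_p$ is a $C^1$ map near the origin. It vanishes at the origin, where its derivative in $(\alpha,W,c)$ is $\mathcal D$.

The defining sections of the $N_p$ have the same leading terms up to scale, so the normal velocity of the family is $O(r^2)$. Its flow identifies the weighted spaces for different $p$, and then $\mathcal F_p$ and its derivative are continuous in $p$. By Proposition \ref{linprop} and a partition of unity, $\mathcal D$ has right inverses depending continuously on $p\in D$. The implicit function theorem gives solutions $(\alpha,W,c)(\psi,p)$ of $\mathcal F_p=0$ for all small $\psi$. They are continuous in $p$, and
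$$c(\psi,p)=c'_p(\psi)+o(\|\psi\|_{C^6})$$
uniformly in $p$, where the bounded linear maps $c'_p:\mathcal B\to\R^m$ are continuous in $p$.

We claim that $c'_p(\xi)=\ob(N_p)$. Differentiating $\mathcal F_p=0$ in the direction $\xi$ shows that
$$\beta|_{N_p}+\dot\alpha+(\dot W\lrcorner\varphi_Y)|_{N_p}+\sum_jc'_p(\xi)_j\,\alpha_j$$
is closed, for some $\dot\alpha\in C^{2,\gamma}_\mu$ and some smooth ambient vector field $\dot W$. Its $(1,1)$ part is $\beta^{1,1}+f\omega$, where $f=\d t(\dot W)+\sum c'_p(\xi)_j\chi u_j+O(r^\mu)$. Thus $f$ is bounded and $\ddc f\w\omega=\Psi$. So $f-f_{N_p}$ is constant, which proves the claim.

If $\psi$ is as in Theorem \ref{localthm} and $\sigma$ is small, then $\epsilon^{-1}c(\psi,p)$ is uniformly close to $\ob(N_p)$. As the family is balanced, $c(\psi,p)=0$ for some $p\in D$. For this $p$, the submanifold $\Theta_{\psi,W}(\iota_\alpha(\hat N_p))$ is coassociative. Rescaled elliptic estimates, as in \cite[\S3.4]{Lotay}, show that $\alpha$ is smooth with $|\nabla^j\alpha|=O(r^{\mu-j})$ for all $j$. Hence the closure has conical singularities with cones $C_i$, in the coordinates provided by $\Theta_{\psi,W}$. It is embedded and homeomorphic to $N_p$.
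\end{proof}

\section{Balanced families}\label{s4}

We now assume that $\d\beta$ is essential, and construct a balanced family with any given cones.

The idea is as follows. We take surfaces $\{F=0\}$ and $\{F'=0\}$ through $z_i$ whose heights at $z_i$ differ by $v\neq0$. We move the second a distance $\delta$ from $z_i$, and smooth the union by a very small multiple of a section $H$. The height function then has flux about $v/(\Lambda-\log|H|)$ through the neck, where $\Lambda\approx(\log\delta)^2$. The leading term $v/\Lambda$ does not affect the obstruction vector. The next term $v\Lambda^{-2}\log|H|$ does, and its effect on $\ob_j$ is magnified by $\delta^{-\lambda_j}$. It therefore dominates, and we can control it by our choice of $H$.

\subsection{A model problem on the cone}

Consider one cone $C=\{P=0\}$ of degree $d$, and write $m=m(C)$ in this subsection. Choose a homogeneous polynomial $q$ of degree $e\geq2$ defining a smooth curve transverse to $\Sigma$. Then $\{P=q=0\}$ is a union of lines $\C x_a$, where the $x_a$ are unit vectors. By perturbing a product of linear forms, we can make the points $[x_a]$ as dense in $\Sigma$ as we wish. Since the $\phi_j$ have mean zero, we may therefore assume that
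\begin{equation}\label{signs}
\text{each non-zero $\phi\in\operatorname{span}\{\phi_j\}$ takes both signs on the points $[x_a]$.}
\end{equation}

The surfaces $C$ and $\{q=1\}$ meet transversely in a smooth curve $\Gamma$, asymptotic to these lines. Call a polynomial $K$ \emph{generic} if its zeros on $\Gamma$ are simple and its top degree part vanishes at none of the $x_a$. For such $K$ define $R(K)\in\R^m$ by
$$R_j(K)=\int_\Gamma r^{-2-\lambda_j}\phi_j\,\log|K|\;\omega.$$
The integral converges because $\lambda_j>0$. Generic polynomials of a given degree form a connected open set, on which $R$ is $C^1$. Moreover, $R$ takes products to sums.

\begin{lem}\label{polylem}
There is an affine family of generic polynomials $K_p$ of some degree $n$, defined for $p$ near $0$ in $\R^m$, such that each $K_p$ vanishes to order greater than $d$ at the origin, $R(K_0)=0$, and $p\mapsto R(K_p)$ has invertible derivative at $0$.
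\end{lem}

\begin{proof}
Fix a generic homogeneous polynomial $K_*$ of degree $d+1$. If $m=0$ we take $K_0=K_*$. Otherwise, let $\mathcal G$ be the set of generic polynomials of degree $l=de$.

We first show that for each non-zero $y\in\R^m$ there is $K\in\mathcal G$ with $y\cdot R(K)>0$. Let $\lambda$ be the least $\lambda_j$ with $y_j\neq0$, and let $\phi=\sum_{\lambda_j=\lambda}y_j\phi_j$. Let $g$ be homogeneous of degree $l$ with all $g(x_a)\neq0$. For $\rho>0$, the polynomial $g(x/\rho)-e^{i\tau}$ is generic for all but finitely many $\tau\in[0,2\pi]$. By Jensen's formula, the average over $\tau$ of $y\cdot R$ on these polynomials is
$$\sum_jy_j\rho^{-\lambda_j}\int_{\rho^{-1}\Gamma}r^{-2-\lambda_j}\phi_j\log^+|g|\;\omega.$$
As $\rho\to\infty$, the curves $\rho^{-1}\Gamma$ converge to the lines away from the origin, with uniform quadratic area growth. Since $\log^+|g|$ vanishes near the origin, $\rho^\lambda$ times the average tends to a positive multiple of $\sum_a\phi([x_a])|g(x_a)|^{\lambda/l}$. The $de$ values $g(x_a)$ can be prescribed freely, so by \eqref{signs} we can make this sum positive. The assertion follows.

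This has two consequences. First, finitely many values of $R$ on $\mathcal G$ span $\R^m$ with non-negative coefficients. Rounding the coefficients, we see that every point of $\R^m$ is within a fixed distance of a finite sum of values of $R$. Second, no $y\cdot R$ is constant on the connected set $\mathcal G$, so the images of $\d R$ span $\R^m$. Hence there is an $m$-tuple in $\mathcal G$ at which the sum of the values of $R$ has surjective derivative. Call any such tuple a \emph{block}. The sums over blocks cover a ball, so the sums over $M$ blocks cover a ball of radius proportional to $M$.

For large $M\geq3$ we can therefore find $K^1,\ldots,K^J\in\mathcal G$, consisting of $M$ blocks and some further terms, with
$$R(K_*)+R(K^1)+\cdots+R(K^J)=0.$$
Near this point the solutions form a submanifold of $\mathcal G^J$. Its projection to any two factors is a submersion, since a block containing neither of them can compensate for any variation. We may thus perturb the solution so that no two of $K_*,K^1,\ldots,K^J$ have a common zero on $\Gamma$. Their product $K_0$ is generic and $R(K_0)=0$. The derivative of $R$ at $K_0$ is surjective on the multiples of $K_*$ of degree at most $n=\deg K_0$. We take an $m$-dimensional slice on which it is invertible.
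\end{proof}

\subsection{Two surfaces of different heights}

\begin{lem}\label{pairlem}
For $i=1,\ldots,s$, let $P_i$ and $q_i$ define transverse smooth plane curves of degree at least two. There are distinct points $z_i\in Y$ such that, for all large $k$, there are ordinary surfaces $N=\{F=0\}$ and $N'=\{F'=0\}$ in $|L^k|$ with the following properties.
\begin{itemize}
\item[\rm(a)] The leading terms of $F$ and $F'$ at $z_i$ are $P_i$ and $q_i$. Away from the $z_i$, the surfaces are smooth and meet transversely.
\item[\rm(b)] The numbers $v_i=f_{N'}(z_i)-f_N(z_i)$ are all non-zero.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that the height functions of any two smooth members of $|L|$ agree on their intersection. Then they are the restrictions of a single function $u$ on $Y$. This function is smooth, since height functions depend smoothly on the smooth surface, and locally we can choose a surface through $x$ depending smoothly on $x$. The $(2,2)$-form $\Psi-\ddc u\w\omega$ vanishes on every complex 2-plane, so it is zero. This is impossible because $\d\beta$ is essential.

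There are therefore smooth members $N_1=\{F_1=0\}$ and $N_2=\{F_2=0\}$ of $|L|$ whose height functions differ on a non-empty open subset of the curve $N_1\cap N_2$. Choose the $z_i$ in this subset.

For large $k$, Bertini's theorem gives a pair $(G,G')$ of sections of $L^k$ satisfying (a), such that $G|_{N_1}$ and $G'|_{N_2}$ vanish simply along some curve. Among pairs with the given leading terms, (a) is a Zariski open condition, as one sees by blowing up the $z_i$. We may assume that $k$ exceeds all the degrees of the $P_i$ and $q_i$. Then $F=G-\tau F_1^k$ and $F'=G'-\tau F_2^k$ satisfy (a) for all but finitely many $\tau$. It suffices to show that $f_N(z_i)\to f_{N_1}(z_i)$ as $\tau\to\infty$, since the same argument applies to $N'$.

Extend $f_{N_1}$ to a smooth function $\tilde f$ on $Y$. Put $u=f_N-\tilde f$ on $N$ and $A=\max(1,\sup|u|)$. Then $\Delta u$ is uniformly bounded. Outside a set of arbitrarily small volume, $N$ converges smoothly to the cyclic $k$-fold cover of $N_1\setminus\{G=0\}$, and there $\Delta u\to0$. This cover is connected because $G|_{N_1}$ has a simple zero. By Lemma \ref{toollem}(c), $u/A$ converges on the cover to a constant, after passing to a subsequence. The convergence then holds in $L^1(N)$, and so it is uniform by Lemma \ref{toollem}(a) applied on small balls. Lemma \ref{reciplem} gives $\int_{N\cdot N_1}u\,\omega=0$, so the constant is zero. Hence $A=1$ eventually, and $u\to0$ uniformly.
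\end{proof}

\subsection{Joining the surfaces}

\begin{dfn}\label{famdfn}
For each cone $C_i=\{P_i=0\}$, take $q_i$ of degree $e_i$ and $K_{i,p_i}$ of degree $n_i$ as in Lemma \ref{polylem}. Write $p=(p_1,\ldots,p_s)\in\R^m$. Take $z_i$, $F$ and $F'$ from Lemma \ref{pairlem}, with $k$ large enough for the following choices.

Let $S_i$ be a section of $L^k$ whose $e_j$-jet at $z_j$ is $1$ if $j=i$ and $0$ otherwise. Let $H_{\delta,p}$ be a section of $L^{2k}$, depending polynomially on $(\delta,p)$, whose $n_i$-jet at $z_i$ is $\delta^{n_i}K_{i,p_i}(x/\delta)$. By adding a fixed general section with zero jets, we arrange that $H_{0,0}$ has only simple zeros on $(N\cap N')\setminus\{z_1,\ldots,z_s\}$. For $\delta>0$ put
$$F'_\delta=F'-\sum_i\delta^{e_i}S_i,\qquad N_{\delta,p}=\big\{FF'_\delta=e^{-(\log\delta)^2}H_{\delta,p}\big\}.$$
\end{dfn}

We let $p$ range over a small fixed ball $D$. All estimates and limits as $\delta\to0$ will be uniform in $p$, so we often write just $N_\delta$ and $H$. In compactness arguments we pass to a subsequence along which $p$ converges.

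We first describe $N_\delta$ at every scale. Fix $i$ and drop it from the notation. For $\rho\geq\delta$ and $\tau=\delta/\rho$, we have
\begin{equation}\label{triple}
\big(\rho^{-d}F,\ \rho^{-e}F'_\delta,\ \rho^{-n}H\big)(\rho x)=\big(P(x),\ q(x)-\tau^e,\ \tau^nK_p(x/\tau)\big)+O(\rho)
\end{equation}
on bounded sets. The triples on the right form a compact family, parametrized by $(\tau,p)\in[0,1]\times D$. For each of them, away from the origin, the first two functions cut out smooth transverse surfaces. The third has only simple zeros on their intersection, and vanishes identically on neither.

Fix $r_1\in(0,1)$ with $|q|\leq\frac12$ on $B_{r_1}$. By compactness there is $r_*>0$ such that, for small $\delta$ and all $\rho\in[\delta,r_*]$, the part of $\rho^{-1}N_\delta$ in $B_2\setminus B_{r_1/4}$ is covered by a bounded number of uniformly controlled holomorphic charts of the following types.
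\begin{itemize}
\item[(I)] The surface is a smooth perturbation, tending to zero with $\delta$, of a smooth piece of one of the rescaled surfaces $\{F=0\}$ and $\{F'_\delta=0\}$, at a definite distance from the other. We call these the \emph{first} and \emph{second sheets}.
\item[(II)] The surface is $\{y_1y_2=\epsilon'\}$. Here $y_1,y_2$ are the first two functions on the left of \eqref{triple}, up to units, and the third function is a unit.
\item[(III)] The surface is $\{y_1y_2=\epsilon'y_3\}$, where $y_1,y_2,y_3$ are the three functions on the left of \eqref{triple}.
\end{itemize}
In (II) and (III) we take $|y_1|,|y_2|,|y_3|<1$, and $\epsilon'=e^{-(\log\delta)^2}\rho^{n-d-e}$ tends to zero uniformly. If $D$ is small, the same description holds without rescaling outside the balls $B_{r_*}$ about the $z_i$. Finally, $\delta^{-1}N_\delta\cap B_{r_1}$ has an equation $P+P'=0$, where $P'\to0$ and $P'$ vanishes to order greater than $d$.

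The models (I)--(III) are smooth. Hence, for small $\delta$, the surfaces $N_{\delta,p}$ form an admissible family with singular points $z_i$ and cones $C_i$. We write $f_\delta$ for their height functions.

\begin{lem}\label{globallem}
The functions $f_\delta$ are uniformly bounded. They converge to $f_N$ on compact subsets of $N\setminus N'$, and to $f_{N'}$ on compact subsets of $N'\setminus N$.
\end{lem}

\begin{proof}
Let $A=\max(1,\sup|f_\delta|)$, and pass to a subsequence with $A^{-1}\to\tau\in[0,1]$. By elliptic estimates and Lemma \ref{toollem}(c), we may assume that $f_\delta/A$ converges to $\tau f_N+c$ on $N\setminus N'$ and to $\tau f_{N'}+c'$ on $N'\setminus N$, for constants $c$ and $c'$.

The cycle $N_\delta\cdot N$ is cut out on $N$ by $H_{\delta,p}$, so it converges to a curve meeting $N'$ in a finite set. Lemma \ref{reciplem} and bounded convergence give $c=0$. The normalization in \eqref{heighteq} gives $c+c'=0$. If $\tau=0$, then $f_\delta/A\to0$ in $L^1$, and hence uniformly by Lemma \ref{toollem}(a). This contradicts the definition of $A$. So $\tau>0$, and the lemma follows.
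\end{proof}

\subsection{The height function near a singular point}

We continue to work near one $z_i$. On $N_\delta\cap B_{r_*}$ put
$$a=\log|\delta^{-d}F|,\qquad b=\log|\delta^{-e}F'_\delta|,\qquad h=\log|\delta^{-n}H|.$$
Each of these is harmonic where it is finite. The equation of $N_\delta$ gives
$$a+b=h-\Lambda,\qquad\text{where }\Lambda=(\log\delta)^2-(n-d-e)\log\delta.$$
Let $\ell(\rho)=1+\log(\rho/\delta)$. For $\delta\leq\rho\leq r_*$ we have $\ell(\rho)\lesssim\sqrt\Lambda$, and $a,b,h$ are bounded above on $B_\rho$ by a multiple of $\ell(\rho)$. In particular $\Lambda-h\geq\Lambda/2$.

Let $\chi$ now be a fixed cut-off function of $x/\delta$, equal to $0$ on $B_{r_1\delta/2}$ and $1$ outside $B_{r_1\delta}$. Define
\begin{equation}\label{uhat}
\hat u=-\frac b\Lambda-\frac{\chi\,b\,h_\Lambda}{\Lambda^2},\qquad\text{where }h_\Lambda=\frac{\Lambda h}{\Lambda-h}.
\end{equation}
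Outside $B_{r_1\delta}$ this says that
\begin{equation}\label{uhat2}
\hat u=\frac{-b}{\Lambda-h},\qquad1-\hat u=\frac{-a}{\Lambda-h}.
\end{equation}
Both expressions are bounded below, and $|\hat u|\lesssim\Lambda^{-1}$ on $B_{r_1\delta}$. So $\hat u$ is uniformly bounded. In charts of type (I) it tends to $0$ on the first sheet and to $1$ on the second, uniformly in the scale $\rho$.

We use the scale-invariant quantities
$$\|u\|_\rho=\rho^{-4}\int_{N_\delta\cap B_\rho}|u|,\qquad[u]_\rho=\rho^{-2}\int_{N_\delta\cap B_\rho}|\Delta u|.$$

\begin{lem}\label{residlem}
The weak Laplacian of $\hat u$ is integrable, and $[\hat u]_\rho\lesssim\Lambda^{-2}\ell(\rho)^2$ for $\delta\leq\rho\leq r_*$. On any fixed bounded part of $\delta^{-1}N_\delta$, the integral of $\Lambda^2|\Delta\hat u|$ over the $\sigma$-neighbourhood of $\Gamma$ is $O(\sigma)$, uniformly for small $\delta$.
\end{lem}

\begin{proof}
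The function $\hat u$ is harmonic on $B_{r_1\delta/2}$. By summing over dyadic annuli, it suffices to estimate $\Delta\hat u$ in each rescaled chart. Write $\ell=\ell(\rho)$.

On the first sheet in a chart of type (I), $b$ is harmonic with $|b|\lesssim\ell$ and $|\d b|\lesssim1$, and $\|h\|_{L^1}\lesssim\ell$. The function $h_\Lambda$ is a convex increasing function of $h$, so it is subharmonic, and $|h_\Lambda|\leq2|h|$. On a slightly smaller chart the $L^1$ norms of $\d h_\Lambda$ and $\Delta h_\Lambda$ are therefore $\lesssim\ell$. By \eqref{uhat}, $\Lambda^2\|\Delta\hat u\|_{L^1}\lesssim\ell^2$. For the second sheet we use $1-\hat u$ and $a$ instead.

In the other charts, \eqref{uhat2} gives
$$\Delta\hat u=-\frac{2\langle\d b,\d h\rangle}{(\Lambda-h)^2}-\frac{2b\,|\d h|^2}{(\Lambda-h)^3}$$
away from $\{H=0\}$. By symmetry we need only consider the half $|y_1|\leq|y_2|$. In a chart of type (III), put $\zeta=y_3$ where $|y_2|\geq\epsilon'$, and $\zeta=y_1$ where $|y_2|<\epsilon'$. Each of these two regions is a graph of bounded slope in the coordinates $(y_2,\zeta)$. On each we have $|y_3|\leq|\zeta|$ and $|\d h|\lesssim|\zeta|^{-1}$. Hence
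$$\Lambda^2|\Delta\hat u|\lesssim\frac1{|y_2||\zeta|}+\frac{(\ell-\log|y_2|)\,\Lambda^2}{|\zeta|^2(\Lambda-\log|\zeta|)^3}.$$
In a chart of type (II) we have $|\d h|\lesssim1$, and the first term alone is a bound, with $\zeta=y_3$. The integral of $\Lambda^2|\zeta|^{-2}(\Lambda-\log|\zeta|)^{-3}$ over the unit disc is $\pi$. So the integral of $\Lambda^2|\Delta\hat u|$ over $|y_1|\leq|y_2|<\sigma$ is $\lesssim\ell\sigma$. Both estimates follow, and Lemma \ref{toollem}(c) shows that the curve $\{H=0\}$ contributes nothing to the weak Laplacian.
\end{proof}

We next show that $f_\delta$ agrees with a combination of $1$ and $\hat u$ up to order $\Lambda^{-2}$ at scale $\delta$. The method is the usual iteration of an excess decay estimate. Recall that $v=v_i\neq0$.

\begin{lem}\label{decaylem}
There are $r_0,\nu>0$ and, for small $\delta$, numbers $c_\delta$ and $v_\delta$ with $|v_\delta-v|\leq\frac12|v|$, such that
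$$\|f_\delta-c_\delta-v_\delta\hat u\|_\rho\lesssim\rho^\nu+\Lambda^{-2}\ell(\rho)^3\qquad\text{for }\delta\leq\rho\leq r_0.$$
\end{lem}

\begin{proof}
We first claim that for each $\epsilon>0$ there are $\theta\in(0,\frac14)$ and $r_2\in(0,\theta)$ with the following property. If $\delta/r_2\leq\rho\leq r_2$, and $u$ is harmonic with $|u|\leq1$ on $N_\delta\cap B_{\rho/2}$, then $\|u-c-c'\hat u\|_{\theta\rho}\leq\epsilon$ for some $c,c'\in[-2,2]$.

Indeed, consider a sequence with $\rho\to0$ and $\delta/\rho\to0$. By \eqref{triple}, $\rho^{-1}N_\delta$ converges to the union of $C$ and $C'=\{q=0\}$. By Lemma \ref{toollem}(c), a subsequence of the functions $u$ converges off $C\cap C'$ to bounded harmonic functions on the two cones. These satisfy a uniform H\"older estimate at the vertex. Also $\hat u$ converges boundedly to $0$ on $C$ and $1$ on $C'$. Let $c$ and $c+c'$ be the two values at the vertex. Then $\limsup\|u-c-c'\hat u\|_{\theta\rho}$ is bounded by a fixed multiple of a fixed positive power of $\theta$. The claim follows by contradiction.

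Now let $u$ be any combination of $1$, $\hat u$ and $f_\delta$. Subtract from $u$ the solution given by Lemma \ref{toollem}(b) with $g=\Delta u$. Bound the harmonic remainder by Lemma \ref{toollem}(a), and apply the claim with $\epsilon$ small. We obtain a constant $A$ such that, for $\delta/r_2\leq\rho\leq r_2$, there are $c,c'$ with
\begin{equation}\label{step}
\|u-c-c'\hat u\|_{\theta\rho}\leq\tfrac12\|u\|_\rho+A[u]_\rho,\qquad|c|+|c'|\leq A\big(\|u\|_\rho+[u]_\rho\big).
\end{equation}

Take $r_0\leq r_2$, put $\rho_j=\theta^jr_0$, and let $J$ be the first index with $\rho_J<\delta/r_2$. Start from $g_0=f_\delta-f_N(z_i)-v\hat u$. Applying \eqref{step} repeatedly gives functions $g_j=f_\delta-c^{(j)}-v^{(j)}\hat u$ for $j\leq J$. As long as $|v^{(j)}|\leq2|v|$, Lemma \ref{residlem} gives $[g_j]_{\rho_j}\lesssim\rho_j^2+\Lambda^{-2}\ell(\rho_j)^2$. Hence
\begin{equation}\label{iterate}
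\|g_j\|_{\rho_j}+[g_j]_{\rho_j}\lesssim2^{-j}\big(\|g_0\|_{r_0}+r_0^2\big)+\Lambda^{-2}\ell(\rho_j)^2,
\end{equation}
with a constant independent of $r_0$. Since $J\lesssim\sqrt\Lambda$, the total change in $v^{(j)}$ is $\lesssim\|g_0\|_{r_0}+r_0^2+\Lambda^{-1/2}$.

By Lemma \ref{globallem} and the continuity of $f_N$ and $f_{N'}$, the quantity $\limsup_{\delta\to0}\|g_0\|_{r_0}$ tends to zero with $r_0$. We can therefore fix $r_0$ so that, by induction, $|v^{(j)}-v|\leq\frac12|v|$ for all $j\leq J$ and all small $\delta$. Put $c_\delta=c^{(J)}$ and $v_\delta=v^{(J)}$, and define $\nu$ by $\theta^\nu=\frac12$. Summing \eqref{iterate} from $j$ to $J$ bounds $\sup|g_J-g_j|$, and hence $\|g_J\|_{\rho_j}$, by a multiple of $\rho_j^\nu+\Lambda^{-2}\ell(\rho_j)^3$. Every $\rho\in[\delta,r_0]$ is comparable to some $\rho_j\geq\rho$, so the lemma follows.
\end{proof}

\begin{prop}\label{obprop}
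For each index $j$ belonging to $C_i$ there is a constant $A_j>0$ such that
$$v_\delta^{-1}\Lambda^2\delta^{\lambda_j}\ob_j(f_\delta)\longrightarrow A_jR_j(K_{i,p_i})$$
as $\delta\to0$, uniformly for $p\in D$.
\end{prop}

\begin{proof}
It suffices to prove this along a subsequence of any sequence with $\delta\to0$ and $p$ convergent. We work on $\delta^{-1}N_\delta$ with the rescaled metric. Put
$$w_\delta=v_\delta^{-1}\Lambda^2(f_\delta-c_\delta-v_\delta\hat u),\qquad U_\delta=v_\delta^{-1}\Lambda^2(f_\delta-c_\delta)+\Lambda b.$$
By \eqref{uhat}, $w_\delta=U_\delta+\chi bh_\Lambda$. Since $\Lambda^2\delta^\nu\to0$, Lemma \ref{decaylem} gives
\begin{equation}\label{growth}
\limsup_{\delta\to0}\ \rho^{-4}\int_{B_\rho}|w_\delta|\lesssim(1+\log\rho)^3\qquad\text{for each }\rho\geq1.
\end{equation}

Over compact subsets of $C\setminus\Gamma$, including the vertex, $U_\delta$ is bounded in $L^1$ and $\Delta U_\delta=O(\Lambda^2\delta^2)$. So it is locally uniformly bounded, and a subsequence converges to a harmonic function $U$ on $C\setminus\Gamma$. As $b$ is smooth near the vertex, the continuity noted after \eqref{expansion} gives
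\begin{equation}\label{coeff}
v_\delta^{-1}\Lambda^2\delta^{\lambda_j}\ob_j(f_\delta)=\ob_j(U_\delta)\longrightarrow\ob_j(U).
\end{equation}
Moreover, $w_\delta$ converges in $L^1_{\rm loc}(C\setminus\Gamma)$ to
\begin{equation}\label{wlimit}
w=U+\chi\log|q-1|\,\log|K_p|.
\end{equation}
By \eqref{growth}, $w$ and $U$ are locally integrable on $C$, and the averages of $|w|$ and $|U|$ over $B_\rho$ grow at most like $(\log\rho)^3$.

We claim that $\Delta w$ is a measure giving no mass to $\Gamma$. Work in a large ball. Let $\chi_\sigma$ be a cut-off function supported within $2\sigma$ of $\Gamma$ and equal to $1$ within $\sigma$ of it. By Lemmas \ref{residlem} and \ref{toollem}(b), we can change $w_\delta$ by $O(\sigma)$ in $L^1$ to obtain a function with Laplacian $(1-\chi_\sigma)\Delta w_\delta$. This function is harmonic on the whole of the neck within $\sigma$ of $\Gamma$. By Lemma \ref{toollem}(a) it is bounded within $\sigma/2$ of $\Gamma$, independently of $\delta$. Its Laplacian is bounded in $L^1$, so a subsequence converges on $C\setminus\Gamma$ to some $w^\sigma$. By Lemma \ref{toollem}(c), $w^\sigma$ is harmonic across $\Gamma$. Thus $\Delta w^\sigma=(1-\chi_\sigma)\Delta w$ on $C$, these measures have bounded mass, and $\|w-w^\sigma\|_{L^1}=O(\sigma)$. Letting $\sigma\to0$ proves the claim.

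The curves $\Gamma$ and $\{K_p=0\}$ meet transversely in $C$. So applying $\omega\w\ddc$ to the last term of \eqref{wlimit} gives a measure whose part on $\Gamma$ is $\log|K_p|\,[\Gamma]\w\omega$. Since $U$ is harmonic off $\Gamma$, the claim yields
$$\ddc U\w\omega=-\log|K_p|\;[\Gamma]\w\omega.$$

Finally, we take the component of $U$ along $\phi_j$ on the link. It solves an ordinary differential equation in $r$ whose homogeneous solutions are $r^{\lambda_j}$ and $r^{-2-\lambda_j}$. It is bounded near $0$ and has polylogarithmic growth in the mean. These conditions determine it uniquely, and its value at radius $\rho$ is
$$A_j\int_\Gamma\min(r,\rho)^{\lambda_j}\max(r,\rho)^{-2-\lambda_j}\,\phi_j\log|K_p|\;\omega$$
for a constant $A_j>0$. For small $\rho$ this equals $A_jR_j(K_p)\rho^{\lambda_j}$. The proposition now follows from \eqref{coeff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localthm}]
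Put $\mathbf R(p)=(R(K_{i,p_i}))_i\in\R^m$. By Lemma \ref{polylem}, if $D$ is small then $\mathbf R$ has no zero on $\partial D$ and has degree $\pm1$ there. Multiply the $j$th component of $\ob(N_{\delta,p})$ by $\Lambda^2\delta^{\lambda_j}/(A_jv_i)$, where $z_i$ is the point to which $j$ belongs. These factors are non-zero and independent of $p$. Call the resulting map $\mathbf o_\delta(p)$.

By Proposition \ref{obprop}, the part of $\mathbf o_\delta(p)$ belonging to $z_i$ is $R(K_{i,p_i})+o(1)$ times a number in $[\frac12,\frac32]$. So $\mathbf o_\delta\cdot\mathbf R>0$ on $\partial D$ for small $\delta$, and the two maps have the same degree. Hence $\{N_{\delta,p}\}_{p\in D}$ is balanced, and Proposition \ref{nonlinprop} applies.
\end{proof}

\section{Examples in compact manifolds with holonomy $\GG_2$}\label{s5}

\subsection{Twisted connected sums}

We recall what we need of the construction of Kovalev \cite{Kovalev}, as extended by Corti, Haskins, Nordstr\"om and Pacini \cite{CHNP}.

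A \emph{building block} is a projective 3-fold $Z$, fibered over $\C\P^1$, with a smooth anticanonical $K3$ fibre $S$ such that $V=Z\setminus S$ is simply connected. The manifold $V$ carries asymptotically cylindrical Calabi--Yau structures $(\omega_V,\Omega_V)$ with holonomy $\SU(3)$, where $\Omega_V$ has a simple pole along $S$; see \cite{Kovalev} and \cite[Theorem D]{HHN}.

Trivialize the fibration smoothly near $S$, and write a holomorphic coordinate on the base, vanishing at $S$, as $w=e^{-t-i\theta}$. After scaling, $(\omega_V,\Omega_V)$ converges exponentially, with all derivatives, to
$$\omega_\infty=\d t\w\d\theta+\omega_1,\qquad\Omega_\infty=(\d\theta-i\,\d t)\w(\omega_2+i\omega_3),$$
where $(\omega_1,\omega_2,\omega_3)$ is a hyperk\"ahler triple on $S$. This holds for any choice of trivialization and of $w$, since different choices agree up to a translation and terms of order $e^{-t}$.

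Let $\vartheta$ be the coordinate on a further circle. The $\GG_2$ structure $\varphi_V=\d\vartheta\w\omega_V+\Re\Omega_V$ on $S^1\times V$ is asymptotic to $\varphi_Y$, where
\begin{equation}\label{crosssection}
Y=T^2\times S,\qquad\omega=\d\theta\w\d\vartheta+\omega_3,\qquad\Omega=(\d\vartheta-i\,\d\theta)\w(\omega_1+i\omega_2).
\end{equation}
Two such manifolds $V_\pm$ \emph{match} if their $K3$ surfaces can be identified so that the triple of $V_-$ is $(\omega_2,\omega_1,-\omega_3)$, where $(\omega_1,\omega_2,\omega_3)$ is the triple of $V_+$. Any pair of maximal deformation families of Fano 3-folds gives a matching pair \cite[Theorem 6.44]{Kovalev}. The gluing theorem is as follows; see \cite[Theorem 5.34]{Kovalev} and \cite[Theorem 3.12 and \S5]{CHNP}.

\begin{thm}\label{tcsthm}
For a matching pair and all large $T$, there is a compact manifold $(M_T,\tilde\varphi_T)$ with holonomy $\GG_2$, called the twisted connected sum, which contains the regions $\{t\leq T-1\}$ of $S^1\times V_\pm$. On these regions $\tilde\varphi_T-\varphi_{V_\pm}$ is exact, and it tends to zero smoothly on compact sets as $T\to\infty$.
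\end{thm}

The complex structure on $S$ in \eqref{crosssection} is not the one induced by either building block, so the next lemma needs proof.

\begin{lem}\label{projlem}
For a matching pair, the Calabi--Yau 3-fold $Y$ is projective.
\end{lem}

\begin{proof}
Let $E_\pm\subseteq H^2(S,\R)$ be the images of $H^2(V_\pm,\R)$. These are rational subspaces, with $[\omega_1]\in E_+$ and $[\omega_2]\in E_-$. For a closed 2-form $\kappa$ on $V_\pm$, Stokes' theorem gives $\int_{S^1\times S}\kappa\w\Omega_{V_\pm}=0$. So $[\omega_3]$ lies in the rational subspace $(E_++E_-)^\perp$. Every class in this subspace is orthogonal to $[\omega_1+i\omega_2]$, and so has type $(1,1)$. A rational class in it close to $[\omega_3]$ is K\"ahler. Thus $S$ is projective, and so is $Y$.
\end{proof}

\subsection{The leading term on the cylindrical end}

\begin{prop}\label{endprop}
For any building block, the coordinates on the end can be chosen so that the following holds. Let $\psi_\tau$ be the restriction of $\varphi_V-\varphi_Y$ to $[\tau-1,\tau+1]\times Y$, translated to $[-1,1]\times Y$. Then $\psi_\tau$ is exact, and there are positive numbers $\epsilon(\tau)\to0$ such that $\psi_\tau/\epsilon(\tau)$ converges smoothly, as $\tau\to\infty$, to an exact form $\xi$ whose restriction to $\{0\}\times Y$ is essential.
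\end{prop}

\begin{proof}
A closed, exponentially decaying form on the end is exact. So $\psi_\tau$ is exact, as is any smooth limit of its multiples.

\medskip\noindent\emph{The holomorphic volume form.} Near $S$, the fibration is pulled back from the Kuranishi family of $S$ by a holomorphic map from a disc. Let $n\geq1$ be the order of vanishing of this map at $0$, with $n=\infty$ if it is constant. We use the trivialization pulled back from a smooth trivialization of the Kuranishi family.

Extend a relative holomorphic 2-form on the Kuranishi family, equal to $\omega_2+i\omega_3$ on $S$, to a smooth $(2,0)$-form. Let $\varsigma$ be its pull-back. Then $\Omega_V$ is $i\,\frac{\d w}{w}\w\varsigma$ times a holomorphic function of $w$ equal to $1$ at $0$. We remove this factor by changing the coordinate $w$. It follows that
$$\Omega_V=\Omega_\infty+e^{-nt}\Omega'+O(e^{-(n+1)t})$$
with $\Omega'$ translation-invariant, and that $\Omega_V=\Omega_\infty$ if $n=\infty$.

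If $n<\infty$, the class of $\varsigma$ on the fibre over $w$ is $[\omega_2+i\omega_3]+w^n\pi_1+O(w^{n+1})$ for some $\pi_1\in H^2(S,\C)$. By the local Torelli theorem, $\pi_1$ has non-zero $(1,1)$ part. It is orthogonal to $[\omega_1]$, which is a K\"ahler class on every nearby fibre. Hence there is a real anti-self-dual harmonic form $\kappa_0$ on $S$ with $\pi_1\cdot[\kappa_0]\neq0$.

\medskip\noindent\emph{The K\"ahler form.} Put $\alpha=\omega_V-\omega_\infty$. This is closed and $O(e^{-\nu t})$ for some $\nu\in(0,1)$. The relations $\omega_V\w\Omega_V=0$ and $\omega_V^3=\frac{3i}4\Omega_V\w\bar\Omega_V$ show that $\alpha$ is primitive of type $(1,1)$ on the cylinder, up to terms at least quadratic in $\alpha$ and terms containing $\Omega_V-\Omega_\infty$. On primitive $(1,1)$-forms, the Hodge star is the wedge product with $-\omega_\infty$. Therefore
\begin{equation}\label{alphaeq}
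(\d+\d^*)\alpha=O(|\alpha||\nabla\alpha|)+e^{-nt}a'+O(e^{-(n+\nu)t}),
\end{equation}
with $a'$ translation-invariant and with corresponding estimates for derivatives. The last two terms are absent if $n=\infty$. Up to a bundle isometry, $\d+\d^*=\partial_t+Q$, where $Q$ is self-adjoint and elliptic on $S^1\times S$.

Suppose that $n=\infty$. We show, in the manner of \cite{AN}, that $\alpha$ cannot decay faster than every exponential. It does not vanish identically for large $t$, since the metric on $V$ is real analytic with holonomy $\SU(3)$. Let $y_-(t)$ and $y_+(t)$ be the $L^2$ norms of the projections of $e^{Kt}\alpha(t)$ to the eigenspaces of $Q$ with eigenvalues $\leq K$ and $>K$ respectively. By \eqref{alphaeq},
$$y_-'\geq-Ae^{-\nu t}(y_-+y_+),\qquad y_+'\leq Ae^{-\nu t}(y_-+y_+),$$
with $A$ independent of $K$. Choose $t_0$ with $\alpha(t_0)\neq0$ and $\int_{t_0}^\infty Ae^{-\nu t}\,\d t<\frac18$. Then choose $K$ so that $y_+\leq\frac12y_-$ at $t_0$. Since $(y_+/y_-)'\leq Ae^{-\nu t}(1+y_+/y_-)^2$, we have $y_+\leq y_-$ for all later $t$. So $y_-$ has a positive lower bound, as required.

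For any $n$, separation of variables in \eqref{alphaeq} allows us to improve the decay rate of $\alpha$ until we meet a non-zero homogeneous solution or reach the rate $n$. By the previous paragraph this process stops. There are two possible outcomes, in which $\alpha'$ denotes a translation-invariant form.
\begin{itemize}
\item[(A)] The leading term of $\alpha$ is $e^{-\lambda t}\alpha'$ with $0<\lambda<n$, or $te^{-\lambda t}\alpha'$ with $\lambda=n$, and $\alpha'\neq0$. We take $\epsilon(\tau)=e^{-\lambda\tau}$ or $\tau e^{-\lambda\tau}$ respectively. Then $\xi=\d\vartheta\w e^{-\lambda t}\alpha'$, and $e^{-\lambda t}\alpha'$ is an exact primitive $(1,1)$-form on $\C^*\times S$.
\item[(B)] We have $n<\infty$ and $\alpha=e^{-nt}\alpha'+o(e^{-nt})$. We take $\epsilon(\tau)=e^{-n\tau}$. Then $\xi=e^{-nt}(\d\vartheta\w\alpha'+\Re\Omega')$.
\end{itemize}

\noindent\emph{The limit is essential.} Write $\xi|_{t=0}=\d\beta$. By integration by parts, it suffices to find a complex $(1,1)$-form $\kappa$ on $Y$ with
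\begin{equation}\label{test}
\ddc\kappa\w\omega=0\qquad\text{and}\qquad\int_Y\beta\w\ddc\kappa\neq0.
\end{equation}

In case (B) take $\kappa=e^{in\theta}\kappa_0$. The first condition holds because $\kappa_0\w\omega_3=0$. The form $\d^c\kappa$ is a non-zero multiple of $e^{in\theta}\d\vartheta\w\kappa_0$. So the integral in \eqref{test} is a non-zero multiple of
$$\int_{S^1\times S}e^{in\theta}\Re\Omega'\w\kappa_0=\int_0^{2\pi}e^{in\theta}\Re\big(e^{-in\theta}\pi_1\cdot[\kappa_0]\big)\,\d\theta\neq0.$$

In case (A), since $H^{0,1}(\C^*\times S)=0$, the form $e^{-\lambda t}\alpha'$ has a $\ddc$-potential on $\C^*\times S$. The potential is harmonic, so its average over $S$ is pluriharmonic and may be subtracted. It is then unique, and hence equal to $e^{-\lambda t}u$ for a non-zero function $u$ on $S^1\times S$ with mean zero on each copy of $S$. Let $\d^c_1$ and $\d^c_3$ be the operators $\d^c$ along $S$ for the complex structures with K\"ahler forms $\omega_1$ and $\omega_3$. We may take
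$$\beta=\d\vartheta\w\Big(\frac\lambda{2\pi}\,u\,\d\theta-\d^c_1u\Big).$$

Put $\kappa=u\,\omega_3+u'\,\d\theta\w\d\vartheta$. The first condition in \eqref{test} is a Poisson equation for $u'$ on each copy of $S$. It is solvable because $u$ has mean zero on each copy. The term involving $u'$ does not contribute to the integral, since $\beta\w\d\vartheta=0$. The second term of $\beta$ contributes a multiple of $\int\d^c_1u\w\d^c_3\partial_\theta u\w\omega_3$ over each copy of $S$. This vanishes, because $\d^c_3\partial_\theta u\w\omega_3$ is a multiple of $*\d_S\partial_\theta u$ and $\d^c_1u$ is coclosed. The first term of $\beta$ contributes a non-zero multiple of $\int_Y|\d_Su|^2>0$. So \eqref{test} holds in this case too.
\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply Proposition \ref{endprop} to $V_+$. By Lemma \ref{projlem}, Theorem \ref{localthm} applies to $Y$, $\xi$ and $C_1,\ldots,C_s$, and gives a constant $\sigma>0$. Fix $\tau$ so large that $\epsilon=\epsilon(\tau)<\sigma$ and $\|\psi_\tau-\epsilon\xi\|_{C^6}<\frac12\sigma\epsilon$.

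For all large $T$, the compact region $[\tau-1,\tau+1]\times Y$ lies in $M_T$. By Theorem \ref{tcsthm}, on this region $\tilde\varphi_T$ differs from $\varphi_{V_+}$ by an exact form, whose $C^6$ norm is less than $\frac12\sigma\epsilon$ once $T$ is large enough. Theorem \ref{localthm} then gives the required coassociative 4-fold inside this region.
\end{proof}

\end{document}
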